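\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\sub}{\mathrm{sub}}
\newcommand{\dBM}{d_{\mathrm{BM}}}

\begin{document}

\title{On symmetric bases in finite-dimensional spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

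\begin{abstract}
We determine, up to a factor $\sqrt{\log\log n}$ in the exponent, how far apart two symmetric bases of a normed space of dimension at most $n$ can be. For each $K>1$, the largest constant of equivalence between two normalized $K$-symmetric bases lies between $\exp(c\sqrt{\log n/\log\log n})$ and $\exp(C\sqrt{\log n})$. The earlier lower bound, due to Gowers, grows more slowly than every power of $\log n$. Our examples are pairs of Lorentz sequence spaces that are almost isometric although their fundamental functions are very different. They also show that in Sch\"utt's uniqueness theorem, which concerns spaces at distance at least $n^\rho$ from $\ell_2^n$, the exponent $\rho$ cannot be allowed to tend to zero, however slowly.
\end{abstract}

\maketitle

\section{Introduction, notation, and terminology}\label{Sec1}

\noindent Let $K\ge 1$. A basis $(\xx_i)_{i=1}^n$ of a normed space is $K$-\textbf{symmetric} if
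\[
\Big\Vert\sum_{i=1}^n \epsilon_i a_i\xx_{\pi(i)}\Big\Vert\le K\Big\Vert\sum_{i=1}^n a_i\xx_i\Big\Vert
\]
for all scalars $a_i$, all signs $\epsilon_i$, and all permutations $\pi$. Denote by $\SSS(n,K)$ the least constant $C$ such that any two normalized $K$-symmetric bases of a space of dimension at most $n$ are $C$-equivalent. Define $\SSS_\sub(n,K)$ in the same way with subsymmetric bases. These numbers measure to what extent a finite-dimensional space determines its symmetric, or subsymmetric, structure.

In infinite dimensions, uniqueness holds in several classical families. Lorentz sequence spaces have a unique symmetric basis \cite{ACL73}. Albiac, Ansorena, and Wallis \cite{AAW17} proved that both Lorentz and Garling sequence spaces have a unique subsymmetric basis, and the Garling spaces turned out to have no symmetric one \cite{AADK21}. Uniqueness fails for some Orlicz spaces (see \cite{LT77}), and Read \cite{Re81} built a space with exactly two symmetric bases. The proofs rely on subsequences and on the decomposition method, neither of which is available in a fixed finite dimension.

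The finite-dimensional problem goes back to Johnson, Maurey, Schechtman, and Tzafriri \cite{JMST79}, who obtained dimension-free equivalence for bases that are $q$-concave for some $q<2$. Sch\"utt \cite{Sc81} extended this to all $n$-dimensional spaces whose Banach--Mazur distance to $\ell_2^n$ is at least $n^\rho$, for a fixed $\rho>0$. Related positive results appear in \cite{CKT90,CK98}. Gowers \cite{Go94} showed that $\SSS(n,K)$ is unbounded for a suitable $K$, with a lower bound of the form $\exp(c\log\log n/\log\log\log n)$. We know of no later improvement. That bound leaves open whether symmetric bases are unique up to logarithmic factors.

We show that they are not. In Section~\ref{sec5} we prove that for every $K>1$ and all large $n$,
\begin{equation}\label{eq:main}
\exp\Big(c\sqrt{\frac{\log n}{\log\log n}}\Big)\le \SSS(n,K)\le \exp\big(C\sqrt{\log n}\big),
\end{equation}
where $c,C>0$ depend only on $K$. We also prove that $\log \SSS_\sub(n,K)=(\log n)^{1/2+o(1)}$, and that Sch\"utt's theorem becomes false if $\rho$ is replaced with any null sequence $(\rho_n)$. The examples, given in Section~\ref{sec4}, are Lorentz spaces. The two bases differ already on sums of $n^{o(1)}$ vectors with constant coefficients. A by-product is a symmetric space that is almost isometric to its dual and is nearly as far from being Euclidean as such a space can be.

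The main step, carried out in Section~\ref{sec3}, is the construction of an almost orthogonal matrix with the following behavior. Up to small errors, it either multiplies or divides by a fixed large number $s$ the size of the support of any sparse flat vector. Such a matrix interchanges two norms whose fundamental functions oscillate around $\sqrt m$ with multiplicative period $s^2$ and opposite phases.

The plan of obtaining the second basis from a sparse orthogonal matrix goes back to Gowers \cite{Go94}. Producing orthogonality through anticommutation is the device behind the signed adjacency matrix of the cube (see \cite{Hu19}), and we also use the standard bent function of \cite{Ro76}. The upper bound in \eqref{eq:main} is proved with Khintchine's inequality and random permutations, in the spirit of \cite{JMST79,Sc81}. It may be known to specialists, and we include a proof because we need explicit constants. Our main contribution is the lower bound.

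We now fix notation. The scalar field $\FF$ is real or complex, and a \textbf{sign} is a scalar of modulus one. Logarithms are natural unless a base is shown. We write $(\ee_i)$ for the unit vectors, $\one_m=\ee_1+\dots+\ee_m$, and $\langle x,y\rangle=\sum_i x_iy_i$. Moduli, powers, and inequalities of vectors are taken coordinatewise, and $(x_i^*)$ is the nonincreasing rearrangement of $|x|$. A vector is \textbf{flat of size} $m$ if $m$ of its coordinates are signs and the others vanish.

Two norms are $C$-\textbf{equivalent} if each is at most $C$ times the other. Two basic sequences are $C$-equivalent if the norms they induce on the coefficients are. A basis $(\xx_i)_{i=1}^n$ is $K$-\textbf{subsymmetric} if $(\xx_i)_{i=1}^m$ is $K$-equivalent to $(\epsilon_i\xx_{\phi(i)})_{i=1}^m$ for all $m\le n$, all signs $\epsilon_i$, and all increasing maps $\phi$. A \textbf{symmetric space} is $\FF^n$ with a norm for which $(\ee_i)$ is $1$-symmetric. It is \textbf{normalized} if $\Vert\ee_1\Vert=1$, and its \textbf{fundamental function} is $m\mapsto\Vert\one_m\Vert$. The Banach--Mazur distance is $\dBM$.

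A \textbf{weight} is a nonincreasing positive sequence $\ww=(w_i)$ with $w_1=1$. For $1\le p<\infty$, the \textbf{Lorentz space} $d^n(\ww,p)$ is $\FF^n$ with the norm
\[
\Vert x\Vert_{\ww,p}=\Big(\sum_{i=1}^n (x_i^*)^pw_i\Big)^{1/p}.
\]

\section{Preliminaries}\label{sec2}

\noindent If $E$ is a symmetric space, then $\Vert\one_m\Vert_E\Vert\one_m\Vert_{E^*}=m$ for $m\le n$ (see \cite[Proposition 3.a.6]{LT77}). If $E$ is also normalized, averaging over signs and using the parallelogram law gives
\begin{equation}\label{eq:euclid}
\dBM(E,\ell_2^n)\ge \Vert\one_m\Vert_E/\sqrt m,\qquad m\le n.
\end{equation}

\begin{lemma}\label{Khintchine}
Let $A=(a_{ji})$ be an operator between symmetric spaces $E$ and $F$. For every $x\in E$,
\[
\Big\Vert\Big(\big(\textstyle\sum_i|a_{ji}|^2|x_i|^2\big)^{1/2}\Big)_j\Big\Vert_F\le 2\Vert A\Vert\,\Vert x\Vert_E.
\]
\end{lemma}

\begin{proof}
Let $\epsilon_i=\pm1$ be independent random signs. By Khintchine's inequality, the vector on the left is at most $2\,\EE|A(\sum_i\epsilon_ix_i\ee_i)|$ coordinatewise. Now use the triangle inequality.
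\end{proof}

\begin{lemma}\label{flat}
Let $\vv$ be a weight and $A$ a linear map from $d^n(\vv,1)$ into a normed space. Then $\Vert A\Vert$ is the maximum of $\Vert Ax\Vert/\Vert x\Vert_{\vv,1}$ over flat vectors $x\ne0$.
\end{lemma}

\begin{proof}
Put $x_{n+1}^*=0$. Any $x$ can be written as $\sum_m(x_m^*-x_{m+1}^*)x^{(m)}$ with $x^{(m)}$ flat of size $m$. By summation by parts, the norms of the terms add up to $\Vert x\Vert_{\vv,1}$.
\end{proof}

Given a complex symmetric space $E$ and $0<\theta\le1$, let $E_\theta$ be $\CC^n$ with the norm
\[
\Vert x\Vert_{E_\theta}=\inf\big\{\Vert y\Vert_2^{1-\theta}\Vert z\Vert_E^\theta\colon |x|\le|y|^{1-\theta}|z|^\theta\big\}.
\]
This is the complex interpolation space $[\ell_2^n,E]_\theta$. We will use the following facts about it.

\begin{theorem}[Calder\'on \cite{Ca64}]\label{Calderon}
Let $E$ and $F$ be complex symmetric spaces of dimension $n$, and let $0<\theta,\eta\le1$. Every matrix $A$ satisfies
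\[
\Vert A\Vert_{E_\theta\to F_\theta}\le\Vert A\Vert_{\ell_2\to\ell_2}^{1-\theta}\Vert A\Vert_{E\to F}^\theta.
\]
Moreover, $(E_\theta)_\eta=E_{\theta\eta}$ and $(E_\theta)^*=(E^*)_\theta$ isometrically.
\end{theorem}

\begin{lemma}\label{Lorentz}
Let $\vv$ be a weight with $\sum_{i\le m}v_i\le4mv_m$ for all $m$, and let $E=d^n(\vv,1)$. Given $0<\theta<1$, put $p=2/(1+\theta)$ and $w_i=v_i^{p\theta}$. Then
\[
\Vert x\Vert_{\ww,p}\le\Vert x\Vert_{E_\theta}\le4^\theta\Vert x\Vert_{\ww,p},\qquad x\in\CC^n.
\]
\end{lemma}

\begin{proof}
We may assume that $x$ is nonnegative and nonincreasing. Note that $p(1-\theta)/2+p\theta=1$. If $x\le|y|^{1-\theta}|z|^\theta$, then H\"older's inequality yields
\[
\sum_i w_ix_i^p\le\sum_i|y_i|^{p(1-\theta)}(v_i|z_i|)^{p\theta}\le\Vert y\Vert_2^{p(1-\theta)}\Vert z\Vert_E^{p\theta}.
\]
This proves the first inequality.

For the second, suppose that $\Vert x\Vert_{\ww,p}=1$. Put $y_i=(w_ix_i^p)^{1/2}$ and $z_i=w_ix_i^p/v_i$, so that $x=y^{1-\theta}z^\theta$ and $\Vert y\Vert_2=1$. Write $x^p=\sum_mc_m\one_m$ with $c_m\ge0$. Since $w_i/v_i$ is nondecreasing, $z\le\sum_mc_m(w_m/v_m)\one_m$. Hence
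\[
\Vert z\Vert_E\le4\sum_mc_m\,mw_m\le4\sum_mc_m\sum_{i\le m}w_i=4.\qedhere
\]
\end{proof}

Normalized sums of independent random signs are uniformly subgaussian. Thus Bernstein's inequality, applied to their squares, gives the next estimate (see \cite[Sections 2.6--2.8]{Ve18}).

\begin{lemma}\label{Bernstein}
There is an absolute constant $c_0>0$ with the following property. Let $f_1,\dots,f_r$ be independent random variables, each distributed as $R^{-1/2}$ times a sum of $R$ independent random signs $\pm1$. Then $|r^{-1}\sum_jf_j^2-1|>1/16$ with probability at most $2e^{-c_0r}$.
\end{lemma}

The last lemma of this section reduces subsymmetric bases to symmetric ones.

\begin{lemma}\label{subsym}
Every $K$-subsymmetric basis $(\xx_i)_{i=1}^n$ is $K^3(1+\log_2n)$-symmetric.
\end{lemma}

\begin{proof}
Let $f=\sum_ia_i\xx_i$ and $\mu=\max_ma_m^*\Vert\xx_1+\dots+\xx_m\Vert$. By convexity, multiplying the coefficients by scalars of modulus at most one increases the norm by a factor of at most $K$. So $\Vert f\Vert\ge\mu/K^2$. On the other hand, the terms whose coefficients have ranks in $[2^j,2^{j+1})$ add up to a vector of norm at most $K\mu$. So $\Vert f\Vert\le K(1+\log_2n)\mu$. Finally, $\mu$ is unaffected by permutations and changes of signs of the coefficients.
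\end{proof}

\section{Geometric properties of a matrix built on the moment curve}\label{sec3}

\noindent In this section and the next, $k$ is an integer larger than a suitable absolute constant, and
\[
L=2^{k\lceil\log_2k\rceil},\qquad s=L^{12}.
\]
This section is devoted to the following theorem.

\begin{theorem}\label{matrix}
There are an integer $N\ge s^k$ with $\log N\le C_0k^2\log k$, where $C_0$ is absolute, and a real symmetric $N\times N$ matrix such that every direct sum $T$ of finitely many copies of it has the following properties.
\begin{itemize}
\item[(i)] $\Vert T^2-I\Vert_{\ell_2\to\ell_2}\le1/16$.
\item[(ii)] Each row of $T$ has $\ell_1$-norm at most $k^2\sqrt s$.
\item[(iii)] If $x$ and $y$ are complex flat vectors of sizes $m\le m'\le s^{k+1}$, then
\[
|\langle Tx,y\rangle|\le k^3\Big(\frac{\sqrt{mm'}}{L}+\frac{m'}{\sqrt s}\Big).
\]
\end{itemize}
\end{theorem}

Put
\[
q=L^8,\qquad R=L^4,\qquad \ell=12(k+1),
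\]
so that $s=Rq$ and $s^{k+1}=L^\ell$. Let $\FF_q$ be the field with $q$ elements and $G=\FF_q^{2\ell}$. For $t\in\FF_q$ set
\[
a_t=(1,t,t^2,\dots,t^{2\ell-1})\in G.
\]
By Vandermonde's formula, any $2\ell$ or fewer of these vectors are linearly independent.

Let $\Gamma$ be a finite set. A \textbf{line of direction} $t$ in $\Gamma\times G$ is a set of the form $\{\omega\}\times(g+\FF_qa_t)$. The lines of a given direction partition $\Gamma\times G$. For $S\subseteq\Gamma\times G$ and an integer $\lambda\ge2$, put
\[
I_\lambda(S)=\sum\big\{|B\cap S|\colon B\text{ is a line and }|B\cap S|\ge\lambda\big\}.
\]

\begin{lemma}\label{incidence}
We have $I_\lambda(S)\le2\ell(1+3|S|^{1/\ell}/\lambda)|S|$. In particular, if $|S|\le L^\ell$, then
\[
I_2(S)\le5\ell L|S|\quad\text{and}\quad I_L(S)\le8\ell|S|.
\]
\end{lemma}

\begin{proof}
Put $D=I_\lambda(S)/(2|S|)$. We may assume that $D>\ell$. Start with the points of $S$ and the lines that contain at least $\lambda$ of them. As long as possible, delete a point that lies on fewer than $D$ remaining lines, or a line that contains at most $\lambda/2$ remaining points. Deleting points destroys fewer than $I_\lambda(S)/2$ incidences, and deleting lines destroys at most $I_\lambda(S)/2$. So the final configuration is not empty. Each of its points lies on at least $D$ of its lines, and each of these lines contains at least $\lfloor\lambda/2\rfloor\ge\lambda/3$ other remaining points.

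Fix a remaining point. Consider the walks of $\ell$ steps that start there, visit only remaining points, and move along remaining lines of pairwise different directions. There are at least $((D-\ell)\lambda/3)^\ell$ of them. The displacement of such a walk is $\sum_{i=1}^\ell z_ia_{t_i}$, with $z_i\ne0$ and the $t_i$ distinct. By linear independence, the displacement determines the set $\{(t_i,z_i)\colon i\le \ell\}$. Hence at most $\ell!\le\ell^\ell$ walks end at any given point, and
\[
|S|\ge\Big(\frac{(D-\ell)\lambda}{3\ell}\Big)^\ell.
\]
This is the desired inequality.
\end{proof}

Next we place a Hadamard matrix on each line. Since $q$ is an even power of $2$, we can identify the additive group of $\FF_q$ with $\FF_2^b\times\FF_2^b$, where $2^b=\sqrt q$. For $z=(z',z'')$ put $\beta(z)=(-1)^{z'\cdot z''}$. Summing first over $z'$ shows that $\sum_z\beta(z)\psi(z)=\pm\sqrt q$ for every additive character $\psi$ of $\FF_q$. Define $H_t\colon\CC^G\to\CC^G$ by
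\[
(H_tx)(g)=\frac1{\sqrt q}\sum_{z\in\FF_q}\beta(z)\,x(g+za_t).
\]
Each $H_t$ is real and symmetric, and every character of $G$ is an eigenvector of it with eigenvalue $\pm1$. So the operators $H_t$ are commuting orthogonal involutions. Moreover, $H_t$ acts separately on each coset of $\FF_qa_t$, through an orthogonal matrix with entries $\pm q^{-1/2}$.

With $c_0$ as in Lemma~\ref{Bernstein}, let
\[
r=\big\lceil(1+2\ell\log q)/c_0\big\rceil .
\]
Then $r=O(k^2\log k)$. In particular $rR\le q$, so we can fix disjoint sets $J_1,\dots,J_r\subseteq\FF_q$ with $R$ elements each.

\begin{lemma}\label{signs}
There are signs $\epsilon_t=\pm1$ such that the operators $T_j=R^{-1/2}\sum_{t\in J_j}\epsilon_tH_t$ satisfy
\[
\Big\Vert\frac1r\sum_{j=1}^rT_j^2-I\Big\Vert_{\ell_2\to\ell_2}\le\frac1{16}.
\]
\end{lemma}

\begin{proof}
Choose the signs independently at random. For a fixed character of $G$, the corresponding eigenvalues of $T_1,\dots,T_r$ are random variables as in Lemma~\ref{Bernstein}. The $q^{2\ell}$ characters form an orthogonal basis of $\CC^G$, and $2q^{2\ell}e^{-c_0r}\le2/e<1$.
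\end{proof}

We fix such signs from now on.

\begin{proposition}\label{bilinear}
Let $x$ and $y$ be flat vectors on $\Gamma\times G$ of sizes $m\le m'\le L^\ell$. For each $j\le r$,
\[
|\langle(I\otimes T_j)x,y\rangle|\le\frac{6\ell\sqrt{mm'}}{L}+\frac{16\ell m'}{\sqrt s}.
\]
\end{proposition}

\begin{proof}
Let $S$ and $S'$ be the supports of $x$ and $y$. For a line $B$ put $\nu_B=|B\cap S|$ and $\nu'_B=|B\cap S'|$. The block that $H_t$ induces on a line is orthogonal and has entries $\pm q^{-1/2}$. Therefore
\[
|\langle(I\otimes T_j)x,y\rangle|\le\frac1{\sqrt R}\sum_B\min\Big\{\sqrt{\nu_B\nu_B'},\frac{\nu_B\nu_B'}{\sqrt q}\Big\},
\]
where $B$ runs over the lines with direction in $J_j$ that meet both $S$ and $S'$. We split these lines into three classes.

The first class consists of the lines with $\nu_B\ge2$ and $\nu_B'\ge2$. By the Cauchy--Schwarz inequality and Lemma~\ref{incidence}, it contributes at most
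\[
\sqrt{I_2(S)I_2(S')/R}\le5\ell\sqrt{mm'}/L.
\]

The second class consists of the lines with $\min\{\nu_B,\nu_B'\}=1$ and $\max\{\nu_B,\nu_B'\}<L$. There are at most $Rm$ of them, since they all meet $S$. They contribute at most
\[
\sqrt R\,mL/\sqrt q=m/L\le\sqrt{mm'}/L.
\]

The remaining lines have $\min\{\nu_B,\nu_B'\}=1$ and $\max\{\nu_B,\nu_B'\}\ge L$. By Lemma~\ref{incidence}, they contribute at most
\[
(I_L(S)+I_L(S'))/\sqrt{Rq}\le16\ell m'/\sqrt s.\qedhere
\]
\end{proof}

\begin{proof}[Completion of the Proof of Theorem~\ref{matrix}]
For $j\le r$ consider the $2^r\times2^r$ matrix
\[
\gamma_j=\begin{pmatrix}1&0\\0&-1\end{pmatrix}^{\otimes(j-1)}\otimes\begin{pmatrix}0&1\\1&0\end{pmatrix}\otimes\begin{pmatrix}1&0\\0&1\end{pmatrix}^{\otimes(r-j)}.
\]
These are symmetric signed permutation matrices with $\gamma_j^2=I$ and $\gamma_i\gamma_j=-\gamma_j\gamma_i$ for $i\ne j$. The required matrix is
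\[
T=\frac1{\sqrt r}\sum_{j=1}^r\gamma_j\otimes T_j.
\]
Its order $N=2^rq^{2\ell}$ satisfies the stated bounds. A direct sum of copies of $T$ is given by the same formula, with each $\gamma_j$ replaced by a direct sum of copies of itself. So we may treat all cases at once, letting $\Gamma$ index the rows of $\gamma_j$.

(i) The operators $T_j$ commute and the matrices $\gamma_j$ anticommute. Hence the mixed terms in $T^2$ cancel, and $T^2=I\otimes r^{-1}\sum_jT_j^2$. Now apply Lemma~\ref{signs}.

(ii) Each row of $T_j$ has $\ell_1$-norm at most $\sqrt{Rq}=\sqrt s$. So each row of $T$ has $\ell_1$-norm at most $\sqrt{rs}\le k^2\sqrt s$.

(iii) We have $\langle(\gamma_j\otimes T_j)x,y\rangle=\langle(I\otimes T_j)x,(\gamma_j\otimes I)y\rangle$, and $(\gamma_j\otimes I)y$ is flat of size $m'$. Apply Proposition~\ref{bilinear}, and note that $16\ell\sqrt r\le k^3$ for large $k$.
\end{proof}

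\section{Nonuniqueness of symmetric basis in $d^n(\ww,p)$}\label{sec4}

\noindent We keep the numbers $k$, $L$, $s$, and $N$ from Theorem~\ref{matrix}. The parameter $\tau$ below controls the distance to Euclidean space. The choice $\tau=0$ is enough for \eqref{eq:main}.

\begin{theorem}\label{examples}
Let $0<\varepsilon\le1$ and $0\le\tau\le1/(24k)$, and put $\theta=\varepsilon/(26\log_2k)$ and $p=2/(1+\theta)$. There are weights $\ww$ and $\ww'$ such that the following hold for every multiple $n$ of $N$.
\begin{itemize}
\item[(i)] There is a real orthogonal $n\times n$ matrix $U$ with
\[
(1+\varepsilon)^{-1}\Vert x\Vert_{\ww,p}\le\Vert Ux\Vert_{\ww',p}\le(1+\varepsilon)\Vert x\Vert_{\ww,p},\qquad x\in\FF^n.
\]
\item[(ii)] For $m=\sqrt s$ we have $\Vert\one_m\Vert_{\ww,p}\ge e^{\varepsilon k/80}\Vert\one_m\Vert_{\ww',p}$.
\item[(iii)] Both $d^n(\ww,p)$ and $d^n(\ww',p)$ are at distance at least $n^{\theta\tau}$ from $\ell_2^n$.
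\item[(iv)] If $\tau=0$, the space $X=d^N(\ww,p)$ satisfies
\[
\dBM(X,X^*)\le5^\varepsilon\quad\text{and}\quad\dBM(X,\ell_2^N)\ge e^{\varepsilon k/160}.
\]
\end{itemize}
\end{theorem}

We work with complex scalars. The real case follows by restriction, since all the matrices involved are real. Put
\[
\sigma=\log s,\qquad\kappa=\frac{\log L}{2k}=\frac\sigma{24k},
\]
and note that $e^{2\kappa}\le2k$ and $\tau\sigma\le\kappa$. Define
\[
h(u)=\kappa\,(k-u/\sigma)_+\sin(\pi u/\sigma),\qquad u\ge0.
\]
The function $h$ vanishes at $0$ and on $[k\sigma,\infty)$. Its Lipschitz constant is at most $(\pi+1/k)/24\le1/6$, and
\begin{equation}\label{eq:h}
|h(u)|\le\tfrac12\log L,\qquad|h(u)+h(u+\sigma)|\le\kappa.
\end{equation}
Set
\[
v_i=i^{\tau-1/2}e^{h(\log i)},\qquad v_i'=i^{\tau-1/2}e^{-h(\log i)}.
\]
The functions $\tau u\pm h(u)$ have Lipschitz constant at most $1/4$. Hence $1\le v_i/v_m\le(m/i)^{3/4}$ for $i\le m$. It follows that $\vv$ is a weight and that
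\begin{equation}\label{eq:regular}
mv_m\le\sum_{i\le m}v_i\le4mv_m.
\end{equation}
The same is true of $\vv'$. Let $E=d^n(\vv,1)$ and $F=d^n(\vv',1)$, and let $T$ be the $n\times n$ matrix given by Theorem~\ref{matrix}.

\begin{proposition}\label{bounded}
We have $\Vert T\Vert_{E\to F}\le k^6$ and $\Vert T\Vert_{F\to E}\le k^6$.
\end{proposition}

\begin{proof}
For $m,j\le n$, let $\Phi(m,j)$ be the maximum of $|\langle Tx,y\rangle|/\sqrt{mj}$ over flat vectors $x$ and $y$ of sizes $m$ and $j$. Since $T$ is symmetric, so is $\Phi$. Put
\[
\delta=|\log m-\log j|,\qquad\Delta=|h(\log m)+h(\log j)|+\tau\delta.
\]
By \eqref{eq:h} and the Lipschitz estimate for $h$,
\begin{equation}\label{eq:Delta}
\Delta\le2\kappa+\tfrac14|\delta-\sigma|.
\end{equation}
We claim that
\begin{equation}\label{eq:kernel}
\Phi(m,j)\,e^\Delta\le2k^3e^{2\kappa}e^{-(\delta-\sigma)_+/4}.
\end{equation}

Suppose first that $\delta\ge\sigma$. Theorem~\ref{matrix}~(ii) gives $|\langle Tx,y\rangle|\le k^2\sqrt s\min\{m,j\}$, that is, $\Phi(m,j)\le k^2e^{-(\delta-\sigma)/2}$. Then \eqref{eq:kernel} follows from \eqref{eq:Delta}.

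Suppose next that $\delta<\sigma$ and $\min\{m,j\}\ge s^k$. Then $\Delta=\tau\delta\le\kappa$, and $\Phi(m,j)\le2$ by Theorem~\ref{matrix}~(i).

In the remaining case $\delta<\sigma$ and $\max\{m,j\}\le s^{k+1}$. Theorem~\ref{matrix}~(iii) gives
\[
\Phi(m,j)\le k^3\big(L^{-1}+e^{-(\sigma-\delta)/2}\big).
\]
For the first term we use the bound $\Delta\le\log L+\kappa$, which follows from \eqref{eq:h}. For the second we use \eqref{eq:Delta}. This proves the claim.

Now let $x$ be flat of size $m$. Testing $Tx$ against a flat vector supported on its $j$ largest coordinates shows that $(Tx)_j^*\le\Phi(m,j)\sqrt{m/j}$. Since $\Vert x\Vert_E\ge mv_m$, we obtain
\[
\frac{\Vert Tx\Vert_F}{\Vert x\Vert_E}\le\sum_{j=1}^n\frac{\Phi(m,j)\,v_j'}{\sqrt{mj}\,v_m}\le\sum_{j=1}^n\frac{\Phi(m,j)\,e^\Delta}{j}.
\]
The sum of $1/j$ over those $j$ for which $\log j$ lies in a given interval of length one is at most $2$. So, by \eqref{eq:kernel}, the last sum is
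\[
O(k^3e^{2\kappa}\sigma)=O(k^5\log k),
\]
uniformly in $m$ and $n$. Lemma~\ref{flat} yields the first estimate. The second is obtained by replacing $h$ with $-h$.
\end{proof}

Interpolation with $\ell_2^n$ removes the factor $k^6$ and allows us to invert $T$.

\begin{proposition}\label{orthogonal}
The matrix $U=T(T^2)^{-1/2}$ is a real orthogonal involution, and
\[
\Vert U\Vert_{E_\theta\to F_\theta}\le3^{\varepsilon/2},\qquad\Vert U\Vert_{F_\theta\to E_\theta}\le3^{\varepsilon/2}.
\]
\end{proposition}

\begin{proof}
The first assertion holds because $T$ is real, symmetric, and invertible. Put $W=T^2-I$ and $\theta_0=1/(13\log_2k)$, so that $k^{13\theta_0}=2$. By Proposition~\ref{bounded}, $\Vert W\Vert_{E\to E}\le k^{13}$. Theorem~\ref{matrix}~(i) and Theorem~\ref{Calderon} give
\[
\Vert W\Vert_{E_{\theta_0}\to E_{\theta_0}}\le2\cdot16^{\theta_0-1}\le\frac12,\qquad
\Vert T\Vert_{E_{\theta_0}\to F_{\theta_0}}\le\sqrt{\frac{17}{16}}\cdot\sqrt2\le\frac32.
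\]
The coefficients of the binomial series of $(I+W)^{-1/2}$ have modulus at most one. Hence this operator has norm at most $2$ on $E_{\theta_0}$, and $\Vert U\Vert_{E_{\theta_0}\to F_{\theta_0}}\le3$. Since $U$ is an isometry of $\ell_2^n$ and $\theta=\theta_0\varepsilon/2$, another application of Theorem~\ref{Calderon} gives the first estimate. The second is proved in the same way.
\end{proof}

\begin{proof}[Completion of the Proof of Theorem~\ref{examples}]
Let $w_i=v_i^{p\theta}$ and $w_i'=(v_i')^{p\theta}$. By \eqref{eq:regular}, Lemma~\ref{Lorentz} applies to both $\vv$ and $\vv'$.

(i) By that lemma and Proposition~\ref{orthogonal}, $U$ maps each of the two Lorentz spaces into the other with norm at most $3^{\varepsilon/2}4^\theta\le2^\varepsilon\le1+\varepsilon$. Recall that $U^{-1}=U$.

(ii) For every $m\le n$ we have $\Vert\one_m\Vert_{\ww,p}\ge(mw_m)^{1/p}$ and
\[
\Vert\one_m\Vert_{\ww,p}\le\Vert\one_m\Vert_{E_\theta}\le m^{(1-\theta)/2}(4mv_m)^\theta .
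\]
In other words,
\begin{equation}\label{eq:fundamental}
1\le\frac{\Vert\one_m\Vert_{\ww,p}}{m^{1/2+\theta\tau}e^{\theta h(\log m)}}\le4^\theta.
\end{equation}
The same holds for $\ww'$ with $-h$ in place of $h$. For $m=\sqrt s=L^6$ we have $h(\log m)=\kappa(k-1/2)$. Therefore $e^{2h(\log m)}/4\ge\sqrt L\ge k^{k/2}$, and
\begin{equation}\label{eq:gap}
\big(e^{2h(\log m)}/4\big)^\theta\ge2^{\varepsilon k/52}\ge e^{\varepsilon k/80}.
\end{equation}
Combining \eqref{eq:fundamental} and \eqref{eq:gap} gives (ii).

(iii) Since $n\ge s^k$, we have $h(\log n)=0$. Apply \eqref{eq:euclid} and \eqref{eq:fundamental} with $m=n$.

(iv) The second estimate follows from \eqref{eq:euclid}, \eqref{eq:fundamental}, and \eqref{eq:gap}. For the first, note that $v_iv_i'=1/i$ when $\tau=0$. Thus
\[
\Vert\one_m\Vert_{E^*}=m/\Vert\one_m\Vert_E\le1/v_m=mv_m'\le\Vert\one_m\Vert_F.
\]
By Lemma~\ref{flat}, $\Vert y\Vert_{E^*}\le\Vert y\Vert_F$ for all $y$. Conversely, $y_i^*\le\Vert y\Vert_{E^*}\Vert\one_i\Vert_E/i\le4v_i\Vert y\Vert_{E^*}$, and so
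\[
\Vert y\Vert_F\le4(1+\log N)\Vert y\Vert_{E^*}\le k^{13}\Vert y\Vert_{E^*}.
\]
Theorem~\ref{Calderon} now gives $\dBM(F_\theta,(E_\theta)^*)\le k^{13\theta}=2^{\varepsilon/2}$. We also have $\dBM(E_\theta,F_\theta)\le3^\varepsilon$ and $\dBM(X,E_\theta)\le4^\theta$. Altogether,
\[
\dBM(X,X^*)\le16^\theta\,3^\varepsilon\,2^{\varepsilon/2}\le5^\varepsilon.\qedhere
\]
\end{proof}

\begin{corollary}\label{twobases}
The space $d^n(\ww',p)$ of Theorem~\ref{examples} has a normalized $(1+\varepsilon)^4$-symmetric basis whose constant of equivalence with the canonical basis is at least $e^{\varepsilon k/80}/4$.
\end{corollary}

\begin{proof}
Let $\yy_i=U\ee_i/\Vert U\ee_i\Vert_{\ww',p}$. By Theorem~\ref{examples}~(i), $(\yy_i)$ is $(1+\varepsilon)^2$-equivalent to the canonical basis of $d^n(\ww,p)$. Now use Theorem~\ref{examples}~(ii).
\end{proof}

\begin{remark}
The weights do not depend on $n$, and $U$ is a direct sum of copies of one $N\times N$ matrix. Letting $n\to\infty$ shows that Corollary~\ref{twobases} also holds for the infinite-dimensional space $d(\ww',p)$. Hence the uniqueness theorems for Lorentz spaces in \cite{ACL73,AAW17} hold with no uniform constant, even for bases that are almost $1$-symmetric.
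\end{remark}

\section{The growth of the constant of equivalence}\label{sec5}

\noindent We now show that the examples in Section~\ref{sec4} are close to the worst possible. For $0<\rho\le1/2$, let $\SSS^\rho(K)$ be the least constant $C$ such that any two normalized $K$-symmetric bases of a space $X$ are $C$-equivalent whenever $\dim X=n$ and $\dBM(X,\ell_2^n)\ge n^\rho$. Here $n$ is arbitrary. Sch\"utt's theorem \cite{Sc81} states that $\SSS^\rho(K)<\infty$.

\begin{theorem}\label{main}
Let $K>1$. There are $c,C>0$, depending only on $K$, such that the following hold for all sufficiently large $n$ and all sufficiently small $\rho>0$.
\begin{itemize}
\item[(i)] $\exp\big(c\sqrt{\log n/\log\log n}\big)\le\SSS(n,K)\le\exp\big(C\sqrt{\log n}\big)$.
\item[(ii)] $\SSS(n,K)\le\SSS_\sub(n,K)\le\exp\big(C\sqrt{\log n\log\log n}\big)$.
\item[(iii)] $\exp\big(c/(\rho\log(1/\rho))\big)\le\SSS^\rho(K)\le\exp(C/\rho)$.
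\end{itemize}
\end{theorem}

All the upper bounds come from one dichotomy.

\begin{proposition}\label{dichotomy}
There is an absolute constant $C_1\ge1$ with the following property. Let $n,K,D\ge2$, and let $E$ and $F$ be normalized symmetric spaces of dimension $n$ with $\dBM(E,F)\le K$. Then at least one of the following holds.
\begin{itemize}
\item[(a)] The norms of $E$ and $F$ are $K^{C_1}D^3$-equivalent.
\item[(b)] Both norms are $K^{C_1(1+\log n/\log D)}$-equivalent to the Euclidean norm.
\end{itemize}
\end{proposition}

\begin{proof}
Rescale the norms so that $\Vert\one_n\Vert_E=\Vert\one_n\Vert_F=\sqrt n$. An equivalence between the rescaled norms, or between one of them and the Euclidean norm, passes to the original norms with the constant squared. This is seen by evaluating at $\ee_1$. After rescaling, each of $E$, $F$, $E^*$, and $F^*$ satisfies
\begin{equation}\label{eq:l1}
\Vert\one_n\Vert=\sqrt n,\qquad\Vert x\Vert_1\le\sqrt n\,\Vert x\Vert.
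\end{equation}
Pick $A=(a_{ji})\colon E\to F$ with inverse $B=(b_{ij})$ such that $\Vert A\Vert,\Vert B\Vert\le K$.

We first extract from $A$ and $B$ a substochastic matrix of large total mass. Apply Lemma~\ref{Khintchine} with $x=\one_n$ to $A$, $B$, and their transposes. By \eqref{eq:l1}, the Euclidean norms of the rows of $A$ add up to at most $2Kn$. The same is true for the columns of $A$, and for the rows and the columns of $B$.

Let $M=32K^3$. Call an index $i$ or $j$ bad if its row or its column in $A$ or $B$ has Euclidean norm larger than $M$. There are at most $8Kn/M$ bad indices in all. For each $i$,
\[
1\le\sum_j|a_{ji}b_{ij}|\le\Vert A\ee_i\Vert_F\Vert B^t\ee_i\Vert_{F^*}\le K^2,
\]
and likewise $\sum_i|a_{ji}b_{ij}|\le K^2$ for each $j$. Let $\mathcal G$ be the set of pairs $(i,j)$ with neither index bad. Then
\[
\sum_{\mathcal G}|a_{ji}b_{ij}|\ge\frac{3n}4,\qquad\sum_{\mathcal G}\max\{|a_{ji}|,|b_{ij}|\}^2\le2M^2n.
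\]
Put $q_{ji}=M^{-2}\min\{|a_{ji}|,|b_{ij}|\}^2$ on $\mathcal G$ and $q_{ji}=0$ elsewhere. All row and column sums of $(q_{ji})$ are at most one. By the Cauchy--Schwarz inequality,
\[
\sum_{i,j}q_{ji}\ge2\alpha n,\qquad\text{where }\alpha=\frac1{8M^4}\ge K^{-35}.
\]
Let $Q$ be any matrix with $0\le Q_{ji}\le q_{ji}$. Lemma~\ref{Khintchine} gives
\begin{equation}\label{eq:step}
\Vert\sqrt{Qz}\Vert_F\le2K\Vert\sqrt z\Vert_E,\qquad\Vert\sqrt{Q^tz}\Vert_E\le2K\Vert\sqrt z\Vert_F
\end{equation}
for all $z\ge0$. The same inequalities hold with $E^*$ and $F^*$ in place of $E$ and $F$.

Suppose that the entries $q_{ji}\ge1/D$ add up to at least $\alpha n$. There are at least $\alpha n$ such entries, and at most $D$ in each row or column. So a maximal family of them lying in distinct rows and columns has $\mu\ge\alpha n/(2D)$ members. Let $Q$ retain only these entries. By \eqref{eq:step} and symmetry, $\Vert x\Vert_F\le2K\sqrt D\Vert x\Vert_E$ whenever $x$ has at most $\mu$ nonzero coordinates, and the same holds with $E$ and $F$ interchanged. Every vector splits into at most $4D/\alpha$ disjoint pieces of this kind. Hence the rescaled norms are $8KD^{3/2}/\alpha$-equivalent, which gives (a).

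Otherwise, let $Q$ retain the entries $q_{ji}<1/D$. Their sum is $\beta n$ with $\alpha\le\beta\le1$. Put $\nu=\lceil\log n/\log D\rceil$ and fix $x$ with $\Vert x\Vert_2=1$. Define
\[
z_0=|x|^2,\qquad z_l=Q_lP_lz_{l-1}\quad(1\le l\le\nu),
\]
where $Q_l=Q$ for odd $l$, $Q_l=Q^t$ for even $l$, and the $P_l$ are independent uniformly random permutation matrices. By \eqref{eq:step} and \eqref{eq:l1},
\begin{equation}\label{eq:iterate}
\Vert\sqrt{z_\nu}\Vert_1\le\sqrt n\,(2K)^\nu\Vert x\Vert_E.
\end{equation}
We have $\Vert z_l\Vert_1\le1$ and $\EE\Vert z_l\Vert_1=\beta^l$. Expanding the square and separating the diagonal terms gives
\begin{align*}
\EE\big(\Vert z_l\Vert_2^2\mid z_{l-1}\big)
&\le\frac{\Vert z_{l-1}\Vert_2^2}{n}\sum_{i,j}Q_{ji}^2+\frac{\Vert z_{l-1}\Vert_1^2}{n(n-1)}\sum_j\Big(\sum_i(Q_l)_{ji}\Big)^2\\
&\le\frac{\Vert z_{l-1}\Vert_2^2}{D}+\frac2n.
\end{align*}
Therefore $\EE\Vert z_\nu\Vert_2^2\le D^{-\nu}+4/n\le5/n$. By H\"older's inequality,
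\[
\alpha^\nu\le\EE\Vert z_\nu\Vert_1\le\big(\EE\Vert\sqrt{z_\nu}\Vert_1\big)^{2/3}(5/n)^{1/3}.
\]
Together with \eqref{eq:iterate}, this shows that
\[
\Vert x\Vert_2\le\sqrt5\,(2K\alpha^{-3/2})^\nu\Vert x\Vert_E,\qquad x\in\FF^n.
\]
The same argument applies to $F$, $E^*$, and $F^*$. The estimates for the duals give the reverse inequalities for $E$ and $F$, and (b) follows.
\end{proof}

Choosing $\log D=\sqrt{\log n\log K}$ balances the two alternatives.

\begin{corollary}\label{upper}
Let $n,K\ge2$. If $E$ and $F$ are normalized symmetric spaces of dimension $n$ with $\dBM(E,F)\le K$, then their norms are $K^{C_2}\exp(C_2\sqrt{\log n\log K})$-equivalent, where $C_2$ is absolute.
\end{corollary}

\begin{proof}[Completion of the Proof of Theorem~\ref{main}]
For the lower bounds, fix $0<\varepsilon\le1$ with $(1+\varepsilon)^4\le K$. In (i), let $k$ be the largest integer with $C_0k^2\log k\le\log n$. Then $N\le n$, and $k$ is of order $\sqrt{\log n/\log\log n}$. Apply Corollary~\ref{twobases} in dimension $N$.

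In (iii), let $k$ be the largest integer with $\varepsilon/(624k\log_2k)\ge\rho$, and take $\tau=1/(24k)$. Then $\theta\tau\ge\rho$, and $k$ is of order $\varepsilon/(\rho\log(1/\rho))$. Apply Theorem~\ref{examples}~(iii) and Corollary~\ref{twobases}.

We turn to the upper bounds. Let two normalized $K$-symmetric bases of an $n$-dimensional space $X$ be given, with $n\ge2$. Taking the maximum of the norm over all permutations and changes of signs of the coefficients, we see that the bases are $K$-equivalent to the canonical bases of normalized symmetric spaces $E$ and $F$. These spaces satisfy $\dBM(E,X)\le K$ and $\dBM(E,F)\le K_1:=2K^2$. Corollary~\ref{upper} yields
\[
\SSS(n,K)\le K^2K_1^{C_2}\exp\big(C_2\sqrt{\log n\log K_1}\big).
\]
This proves (i). It is valid for all $K$, so together with Lemma~\ref{subsym} it proves the second inequality in (ii). The first inequality in (ii) holds because $K$-symmetric bases are $K$-subsymmetric.

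Finally, assume that $\dBM(X,\ell_2^n)\ge n^\rho$. Apply Proposition~\ref{dichotomy} with $K_1$ in place of $K$ and $D=K_1^{4C_1/\rho}$. Alternative (a) gives the bound in (iii) directly. Alternative (b) gives
\[
n^\rho\le K\,\dBM(E,\ell_2^n)\le K_1^{3C_1}n^{\rho/2},
\]
so that $n\le K_1^{6C_1/\rho}$. This suffices, since any two normalized symmetric norms on $\FF^n$ are $n$-equivalent.
\end{proof}

Because Theorem~\ref{examples} holds in all dimensions divisible by $N$, the hypothesis of Sch\"utt's theorem cannot be relaxed.

\begin{corollary}
Let $K>1$ and let $(\rho_n)$ be any null sequence. There are spaces $X$ with $\dim X=n$ and $\dBM(X,\ell_2^n)\ge n^{\rho_n}$ that have two normalized $K$-symmetric bases with arbitrarily large constant of equivalence.
\end{corollary}

\begin{proof}
Fix $\varepsilon$ as above. Given $k$, take $\tau=1/(24k)$ and a multiple $n$ of $N$ so large that $\rho_n\le\theta\tau$. Apply Theorem~\ref{examples}~(iii) and Corollary~\ref{twobases}.
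\end{proof}

We also obtain nearly sharp bounds for symmetric spaces that are close to their duals.

\begin{corollary}
Let $K>1$. There are $c,C>0$ such that, for large $n$, the supremum of $\dBM(E,\ell_2^{\dim E})$ over all symmetric spaces $E$ with $\dim E\le n$ and $\dBM(E,E^*)\le K$ lies between $\exp(c\sqrt{\log n/\log\log n})$ and $\exp(C\sqrt{\log n})$.
\end{corollary}

\begin{proof}
The lower bound follows from Theorem~\ref{examples}~(iv), with $5^\varepsilon\le K$ and $k$ chosen as in the proof of Theorem~\ref{main}~(i). For the upper bound, normalize $E$. By Corollary~\ref{upper}, the norms of $E$ and $E^*$ are $\Lambda$-equivalent, where $\Lambda=\exp(C\sqrt{\log n})$. Hence
\[
\Vert x\Vert_2^2\le\Vert x\Vert_E\Vert x\Vert_{E^*}\le\Lambda\min\{\Vert x\Vert_E,\Vert x\Vert_{E^*}\}^2.
\]
By duality, $\dBM(E,\ell_2^{\dim E})\le\Lambda$.
\end{proof}

The two bounds in Theorem~\ref{main}~(i) do not match exactly. The iterated logarithm enters through the factor $k^6$ in Proposition~\ref{bounded}, and we do not know whether a loss of this kind is unavoidable.

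\begin{question}
For a fixed $K>1$, is $\log\SSS(n,K)$ of order $\sqrt{\log n/\log\log n}$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AADK21} F. Albiac, J. L. Ansorena, S. J. Dilworth, and D. Kutzarova, \emph{A dichotomy for subsymmetric basic sequences with applications to Garling spaces}, Trans. Amer. Math. Soc. \textbf{374} (2021), 2079--2106.

\bibitem{AAW17} F. Albiac, J. L. Ansorena, and B. Wallis, \emph{On Garling sequence spaces}, arXiv:1703.07772 (2017).

\bibitem{ACL73} Z. Altshuler, P. G. Casazza, and B.-L. Lin, \emph{On symmetric basic sequences in Lorentz sequence spaces}, Israel J. Math. \textbf{15} (1973), 140--155.

\bibitem{Ca64} A. P. Calder\'on, \emph{Intermediate spaces and interpolation, the complex method}, Studia Math. \textbf{24} (1964), 113--190.

\bibitem{CK98} P. G. Casazza and N. J. Kalton, \emph{Uniqueness of unconditional bases in Banach spaces}, Israel J. Math. \textbf{103} (1998), 141--175.

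\bibitem{CKT90} P. G. Casazza, N. J. Kalton, and L. Tzafriri, \emph{Uniqueness of unconditional and symmetric structures in finite dimensional spaces}, Illinois J. Math. \textbf{34} (1990), 793--836.

\bibitem{Go94} W. T. Gowers, \emph{A finite-dimensional normed space with two non-equivalent symmetric bases}, Israel J. Math. \textbf{87} (1994), 143--151.

\bibitem{Hu19} H. Huang, \emph{Induced subgraphs of hypercubes and a proof of the Sensitivity Conjecture}, Ann. of Math. (2) \textbf{190} (2019), 949--955.

\bibitem{JMST79} W. B. Johnson, B. Maurey, G. Schechtman, and L. Tzafriri, \emph{Symmetric structures in Banach spaces}, Mem. Amer. Math. Soc. \textbf{19} (1979), no. 217.

\bibitem{LT77} J. Lindenstrauss and L. Tzafriri, \emph{Classical Banach spaces I. Sequence spaces}, Springer, Berlin, 1977.

\bibitem{Re81} C. J. Read, \emph{A Banach space with, up to equivalence, precisely two symmetric bases}, Israel J. Math. \textbf{40} (1981), 33--53.

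\bibitem{Ro76} O. S. Rothaus, \emph{On ``bent'' functions}, J. Combin. Theory Ser. A \textbf{20} (1976), 300--305.

\bibitem{Sc81} C. Sch\"utt, \emph{On the uniqueness of symmetric bases in finite dimensional Banach spaces}, Israel J. Math. \textbf{40} (1981), 97--117.

\bibitem{Ve18} R. Vershynin, \emph{High-dimensional probability}, Cambridge University Press, Cambridge, 2018.

\end{thebibliography}

\end{document}
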